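\documentclass[11pt]{amsart}
\usepackage[letterpaper,margin=1.08in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\dd}{\mathfrak d}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\cork}{cork}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Alt}{Alt}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Long MSRD matrix codes]{Long MSRD Matrix Codes Are Automatically Linear over the Extension Field}
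\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Maximum sum-rank distance codes, linearized Reed--Solomon codes, monodromy, division algebras}

\begin{document}
\begin{abstract}
Maximum sum-rank distance codes with $t$ blocks of size $m\times m$ over $\Fq$ exist for every distance when $t\le q-1$, whereas the support-distribution conditions allow up to $2q-3$ blocks. We study this gap for matrix codes, which are assumed to be linear only over $\Fq$. Let $m\ge2$, let the code have dimension $km$, put $\kappa=\min\{k,tm-k\}$, and let $q$ be large in terms of $m$. We prove that $t\le q-1$ if $\kappa\ge9m$, and that $t\le q+7$ whenever $\kappa\ge2$. If $\kappa$ is large in terms of $m$ and $t\ge(1-\varepsilon(m))q$, we prove that the code is equivalent to a linearized Reed--Solomon code. Linearity over $\mathbb F_{q^m}$ is thus a consequence of the length. The characteristic is arbitrary, and $k$ may grow with $q$. The proof shows that the determinants of the blocks of a shortened code lie on a curve, and recovers the code from a division algebra over that curve.
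\end{abstract}
\maketitle

\section{Introduction}

The basic existence question for maximum sum-rank distance (MSRD) codes is how many blocks they can have. Byrne, Gluesing-Luerssen, and Ravagnani \cite{BGR} obtained necessary conditions from the support distribution. Fan \cite{Fan} proved their conjecture that these conditions amount to one inequality, and showed that this inequality already follows from sphere packing. For square blocks it leaves a factor of two between the upper bound and the constructions. We remove this factor over large fields, for the $\Fq$-linear codes considered in those papers, and we determine the codes of maximal and nearly maximal length.

\subsection{MSRD Matrix Codes}

Fix $m\ge2$, and write $M_m$ for the space of $m\times m$ matrices. A \emph{code} is an $\Fq$-subspace $C\subseteq M_m(\Fq)^t$, and the weight of $X=(X_1,\ldots,X_t)$ is the sum of the ranks of its \emph{blocks} $X_b$. Put $N=tm$. A code of minimum distance $d$ is \emph{MSRD} if its dimension is $km$, where $k=N-d+1$. Its dual is then MSRD with $N-k$ in place of $k$ \cite[Theorem~VI.1]{BGR}. We put $\kappa:=\min\{k,N-k\}$; the cases $\kappa\le1$ are trivial. Two codes are \emph{equivalent} if they differ by maps $X_b\mapsto P_bX_bQ_b$ or $X_b\mapsto P_bX_b^{\mathsf T}Q_b$ with $P_b,Q_b$ invertible.

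Let $\sigma$ generate $\operatorname{Gal}(\mathbb F_{q^m}/\Fq)$, and let $a_1,\ldots,a_t\in\mathbb F_{q^m}^*$ have distinct norms. Identify $M_m(\Fq)$ with $\operatorname{End}_{\Fq}(\mathbb F_{q^m})$. The \emph{linearized Reed--Solomon code}
\[
 \Bigl\{\Bigl(\sum_{i<k}f_i\,(a_b\sigma)^i\Bigr)_{b=1}^t: f_0,\ldots,f_{k-1}\in\mathbb F_{q^m}\Bigr\}
\]
of Mart\'inez-Pe\~nas \cite{MP18} is MSRD. It is linear over $\mathbb F_{q^m}$, and it exists for all $t\le q-1$.

\subsection{The Length Problem}

For square blocks and $\kappa\ge2$, the joint condition of \cite[Corollary~6.2]{Fan} reads $\max\{k,N-k\}\le(q-1)m-1$, that is,
\begin{equation}\label{eq:old}
 t\le q-1+\frac{\kappa-1}{m}.
\end{equation}
This gives $t\le q-1$ for $\kappa\le m$, but only $t\le2q-3$ at rate one half. Astore and Zullo \cite{AZ} conjectured that $t\le q-1$ for $\mathbb F_{q^m}$-linear codes with $\kappa\ge4$, as an analogue of the MDS conjecture; see also \cite{MP26}. A general matrix code has no generator matrix over $\mathbb F_{q^m}$, so the geometry of arcs and linear sets is not available for it.

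\subsection{Main Result}

Let $q$ be large in terms of $m$. Theorem~\ref{thm:main} shows that, for $\kappa\ge9m$, an $\Fq$-linear MSRD code with $t$ square blocks exists if and only if $t\le q-1$. It also shows that, when $\kappa$ is large and $t$ is close to $q$, linearized Reed--Solomon codes are the only examples.

The proof regards $\det X_b$ as a form of degree $m$ on $C$, so that each block becomes a point of a projective space. Suppose first that $k$ is bounded. If these points were Zariski dense in a variety of dimension at least two, some codeword would be singular in $k$ blocks (Section~\ref{sec:curves}). They therefore lie on curves. A monodromy argument leaves a single curve, of degree $k-1$ or $k$ (Section~\ref{sec:degree}). For arbitrary $k$ we shorten the code and place every block, including the deleted ones, on this curve. A random choice of the deleted blocks excludes degree $k$, and the bound follows (Section~\ref{sec:global}). Finally, the shortened code generates a lattice in a division algebra over the curve, and a degree count identifies this lattice (Section~\ref{sec:unique}).

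Our constants are not explicit, and we use the classification of multiply transitive groups. For $m<\kappa<9m$ we do not decide existence when $q\le t\le q+7$. We make no claim for small fields or for nonlinear codes.

\subsection{Related Work}

The model for both statements is the theory of arcs that began with Segre \cite{Segre}. The MDS conjecture was proved over prime fields by Ball \cite{Ball} and in characteristic two by Chen and Huang \cite{CH}. Our method is different and needs $m\ge2$. Abiad et al.\ \cite{AKPZ} exclude MSRD codes by linear and semidefinite programming. Some restriction on $\kappa$ is needed for uniqueness: every hyperbolic fibration \cite{BEW} gives an MSRD code with $m=k=2$ and $t=q-1$, and many such fibrations are known. The twisted codes of Neri \cite{Neri} have up to $(q-1)/2$ blocks.

The use of multiply transitive monodromy groups of hyperplane sections follows Rathmann \cite{Rathmann}; see also \cite{Entin,Kadets}. Berardini and Caruso \cite{BC} constructed sum-rank codes from algebras over curves, and Section~\ref{sec:unique} may be read as a converse to their construction in genus zero.

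\section{Determinantal Forms and the Main Theorem}
\label{sec:setup}

\begin{theorem}\label{thm:main}
For every $m\ge2$ there are $q_0$, $k_0$ and $\varepsilon>0$ with the following property. Let $q\ge q_0$, and let $C\subseteq M_m(\Fq)^t$ be an $\Fq$-linear MSRD code.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{it:bound} If $\kappa\ge9m$, then $t\le q-1$.
\item\label{it:unique} If $\kappa\ge k_0$ and $t\ge(1-\varepsilon)q$, then $C$ is equivalent to a linearized Reed--Solomon code.
\end{enumerate}
\end{theorem}

\begin{corollary}
For large $q$, an $\Fq$-linear MSRD code with blocks of sizes $n_i\times m$, where $n_i\le m$, has at most $q+7$ square blocks if $\kappa\ge2$, and at most $q-1$ if $\kappa\ge9m$. Here $N=\sum_in_i$.
\end{corollary}

\begin{proof}
Remove the rows of the other blocks one at a time, shortening if $k\ge N-k$ and puncturing otherwise. With $t'$ square blocks, we obtain an MSRD code whose parameter $\kappa$ has become $\min\{\kappa,\lfloor t'm/2\rfloor\}$. Apply \ref{it:bound} or \eqref{eq:old}.
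\end{proof}

\subsection{Systems}

A \emph{$k$-system} over a field $F$ is a space $C$ of dimension $km$ with linear maps $X\mapsto X_b\in M_m(F)$, indexed by a set $B$ of at least $k/m$ blocks, such that
\[
 \sum_{b\in B}\cork X_b\le k-1\qquad(X\ne0).
\]
Here $\cork$ denotes corank. Over $\Fq$ this is the MSRD condition.

For a family $A=(A_b)$ of subspaces of $F^m$, put $|A|=\sum_b\dim A_b$, and let $C_A$ be the \emph{shortening} $\{X:X_bA_b=0\text{ for all }b\}$. The map $C\to\bigoplus_b\operatorname{Hom}(A_b,F^m)$ is bijective for $|A|=k$, hence surjective for $|A|\le k$. We use the following consequences without comment.
\begin{itemize}
\item With the blocks for which $A_b=0$, the space $C_A$ is a $(k-|A|)$-system, provided enough blocks remain.
\item If $|A|=k-1$, every nonzero $X\in C_A$ has $\ker X_b=A_b$ for all $b$.
\item Any $j\le k/m$ blocks are \emph{independent}, meaning that $C\to M_m^j$ is surjective.
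\end{itemize}
We write $C_b$ and $C_S$ for the subspaces vanishing on a block $b$ and on a set $S$ of blocks.

A $2$-system over $\Fq$ has at most $q-1$ blocks. Indeed, the $m$-dimensional spaces $\{X:X_bu=0\}$, with $u\in\PP^{m-1}(\Fq)$, meet pairwise trivially, so $|B|(q^m-1)/(q-1)\le q^m+1$.

\subsection{Determinantal Forms}

Let $k\ge m$, and let $\PP$ be the projective space of forms of degree $m$ on $C$. A point $x\in\PP$ gives a form $D_x$ and a hypersurface $H_x\subset C$. We identify a block $b$ with the point $[\det X_b]$. We call $x$ a \emph{root} of $X$ if $D_x(X)=0$. On a subvariety $\cV\subseteq\PP$, the roots of $X$ are the zeros of a section $\pi(X)\in H^0(\cV,\cO(1))$, and $\pi$ is a homogeneous polynomial map of degree $m$.

Let $\cD\subset\PP$ be the $\mathrm{GL}(C)$-orbit consisting of the points $[\det\phi]$ with $\phi:C\to M_m$ linear and surjective. By the theorem of Frobenius \cite{Dieudonne}, valid over any field, $[\det\phi]$ determines $\phi$ up to $P\phi Q$ and transposition. For $x=[\det\phi]$ we put $C_x=\ker\phi$. We let $\Sigma_x$ be the singular locus of $H_x$, where $\phi$ has corank at least two. It is irreducible of codimension four.

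The next lemma is due to Waterhouse \cite{Waterhouse}; we include a short proof.

\begin{lemma}\label{lem:lift}
The map $\phi\mapsto[\det\phi]$ onto $\cD$ is smooth. Hence, if $\cO$ is a complete local ring and $x\in\cD(\cO)$ reduces to $[\det\phi]$, then $\phi$ lifts to a map $X\mapsto\widetilde X\in M_m(\cO)$ with $x=[\det\widetilde X]$. If $x$ is constant modulo an ideal, the lift can be chosen constant modulo that ideal.
\end{lemma}

\begin{proof}
Both spaces are homogeneous and the fibers have dimension $2m^2-1$, so it suffices to bound the kernel of the differential by this number. Suppose that $\tr(\adj(\phi X)\psi X)$ is a multiple of $\det\phi X$. Then $\psi$ vanishes on $\ker\phi$, so it is an endomorphism of $M_m$. We have $w^{\mathsf T}\psi(X)u=0$ whenever $Xu=0$ and $w^{\mathsf T}X=0$, first in corank one and then in general by density. In rank one, this says that $\psi$ induces a vector field on $\PP^{m-1}\times\PP^{m-1}$. Such vector fields form a space of dimension $2m^2-2$, and only scalars induce zero.
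\end{proof}

\begin{lemma}\label{lem:span}
Let $x_1,\ldots,x_j\in\cD$ be independent. Then $Y=\bigcap_iH_{x_i}$ is geometrically irreducible of codimension $j$, and $Y\not\subseteq H_x$ for every other $x\in\overline{\cD}$.
\end{lemma}

\begin{proof}
The $D_{x_i}$ are determinants in disjoint sets of variables, so they generate a prime ideal. If $Y\subseteq H_x$, then $D_x$ is a linear combination of them. A form in $\overline\cD$ depends on at most $m^2$ linear variables, so only one term occurs.
\end{proof}

For a curve $\cV\subseteq\overline\cD$, let $\dd_A$ be the base divisor of $\pi(C_A)$ on the normalization of $\cV$.

\begin{lemma}\label{lem:curve}
Let $\cV\subseteq\overline\cD$ be a geometrically irreducible curve of degree $\delta$ that contains more than $k$ blocks. A generic $X\in C$ has $\delta$ distinct roots on $\cV$, all of them generic points. For $|A|<k$ we have $\deg\dd_A\le\delta-(k-|A|-1)$. In particular, $\delta\ge k-1$.
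\end{lemma}

\begin{proof}
A given point is not a root of a generic $X$. At a smooth point $x\in\cV\cap\cD$, the tangent line is spanned by $D_x$ and a form that does not vanish on $H_x$. A multiple root at $x$ therefore imposes two conditions on $X$, which proves the first assertion. Next choose a nonzero $X\in C_A$ that is singular at $k-|A|-1$ blocks of $\cV$ with $A_b=0$. These blocks are not base points, and $\pi(X)\ne0$ because $X$ is invertible at another block.
\end{proof}

\section{Common Roots of Generic Codewords}
\label{sec:roots}

Sections~\ref{sec:roots}--\ref{sec:degree} prove the following statement about bounded dimensions.

\begin{proposition}\label{prop:local}
Fix $k\ge8m$, and let $q$ be sufficiently large. For every $k$-system over $\Fq$ with at least $0.49q$ blocks, there is a geometrically irreducible curve in $\overline\cD$, defined over $\Fq$ and of degree $k-1$ or $k$, that contains all but at most $\sqrt q$ of the blocks.
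\end{proposition}

\subsection{Conventions}

Suppose there are counterexamples with $q\to\infty$, and take their ultraproduct. We obtain a $k$-system $(C,B)$ over a pseudofinite field $F$ \cite{Ax}. This field is perfect. By the Lang--Weil estimate \cite{LW}, a geometrically irreducible $F$-variety of dimension $r$ has $(1+o(1))q^r$ points, where $o(1)$ is infinitesimal. The components of the Zariski closure $\overline B\subseteq\overline\cD$ are geometrically irreducible and defined over $F$. It suffices to show that $\overline B$ is the union of a finite set and one curve of degree at most $k$.

Choose a countable perfect subfield $F_0$ over which the components are defined, and a large algebraically closed field $\Omega\supset F$. Unless another base is named, generic points, independence, conjugacy, and the transcendence degree $\td$ are taken over $\overline{F_0}$. We write $\td(a/b)$ for the transcendence degree of $a$ over $b$, and $n=km$.

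The ultraproduct is $\aleph_1$-saturated. We can therefore choose blocks of $B$ on a positive-dimensional component, and subspaces of $F^m$, that are generic over any countable set of earlier choices. We call these choices \emph{general}. In particular, up to $k/m$ independent generic points of such components are independent in the sense of Section~\ref{sec:setup}.

\subsection{Transitivity}

\begin{lemma}\label{lem:trans}
Let $\boldsymbol X$ consist of $c\in\{1,2\}$ independent generic points of $C$. Let $x_1,\ldots,x_j$, with $j\le6$, be distinct common roots, where $x_i$ lies on a component of dimension $r_i\ge c$ and
\[
 \td(x_i/\boldsymbol X,x_1,\ldots,x_{i-1})\ge r_i-c.
\]
Then equality holds, the $x_i$ are independent generic points of their components, and $\boldsymbol X$ consists of independent generic points of $\bigcap_iH_{x_i}$. Hence the components determine $(\boldsymbol X,x_1,\ldots,x_j)$ up to conjugacy.
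\end{lemma}

\begin{proof}
Induct on $j$. By Lemma~\ref{lem:span}, $H_{x_j}$ cuts $\bigcap_{i<j}H_{x_i}$ properly, so $\td(\boldsymbol X/x_1,\ldots,x_j)\le c(n-j)$. The whole tuple has transcendence degree at least $cn+\sum_i(r_i-c)$. Thus $\td(x_1,\ldots,x_j)\ge\sum_ir_i$, and all the inequalities are equalities.
\end{proof}

We use that a $6$-transitive finite permutation group is alternating or symmetric \cite{Cameron}.

Let $\cV$ be a component of dimension $r\ge2$, and let $X,X'$ be independent generic points of $C$. Write $\Gamma_X$ and $\Gamma_{X,X'}$ for their sets of roots and common roots on $\cV$. Then $\Gamma_X$ is geometrically irreducible. Otherwise, two independent generic points on one geometric component would not be conjugate to two on different components, contrary to Lemma~\ref{lem:trans}. Likewise $\Gamma_{X,X'}$ is geometrically irreducible of dimension $r-2$ if $r\ge3$. If $r=2$, it is finite and its Galois group is transitive on tuples of up to six distinct points.

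\section{The Blocks Lie on Curves}
\label{sec:curves}

Throughout this section, $\cV$ is a component of $\overline B$ of dimension $r\ge2$, and $\theta$ is the dimension of the image of $\pi:C\to H^0(\cV,\cO(1))$. We show that $\theta$ is large and deduce a contradiction.

\subsection{The Dimension of the Image}

\begin{lemma}\label{lem:kernel}
Consider an irreducible family of subspaces, of dimension $\rho\ge2$, in which four independent generic members have a direct sum. For a generic member $U_1$, the family of sums $U+U_1$ has dimension at least two.
\end{lemma}

\begin{proof}
Take independent generic members $U_0,\ldots,U_3$, and put $W_i=U_0+U_i$. Since $W_1$ does not contain $U_2$, we have $\td(W_1/U_0)\ge1$. If the lemma fails, symmetry gives $\td(W_1/U_0)=\td(W_1/U_1)=1$. Submodularity yields
\[
 2\rho+\td(W_1)\le\td(W_1,U_0)+\td(W_1,U_1)=2\rho+2.
\]
On the other hand, $U_0=W_1\cap W_2$, so $\td(W_1,W_2)=\rho+2\ge4$. Hence $W_1$ and $W_2$ are independent, and the pair is conjugate to $(U_0+U_1,U_2+U_3)$. The latter two spaces meet trivially, a contradiction.
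\end{proof}

\begin{lemma}\label{lem:theta}
We have $\theta\ge k+4$.
\end{lemma}

\begin{proof}
\textit{Case 1: $m\ge3$, or the kernels $C_x$ with $x\in\cV\cap\cD$ form a family of dimension at least two.}
For a subspace $C'\subseteq C$, let $\tau(C')$ be the generic rank of the differential of $\pi|_{C'}$. Then $\theta\ge\tau(C)$. Moreover,
\begin{equation}\label{eq:base}
 \tau(C_A)\ge k-|A|-1.
\end{equation}
Indeed, take a nonzero $X\in C_A$ that is singular at $k-|A|-1$ further blocks of $\cV$, with right and left kernel vectors $u_b,w_b$. The value of $d\pi_X(Z)$ at such a block is a nonzero multiple of $w_b^{\mathsf T}Z_bu_b$, and these functionals are independent on $C_A$.

Let $C'$ be obtained from $C$ by shortening at general planes in $j\le4$ general blocks of $\cV$. Let $A$ be a general plane at a further general block $b$. We prove
\begin{equation}\label{eq:gain}
 \tau(C')\ge\tau(C'_A)+3.
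\end{equation}
Five applications of \eqref{eq:gain}, together with \eqref{eq:base}, give $\theta\ge k-11+15$.

Let $(\cO,\mathfrak m)$ be the completed local ring of $\cV$ at $b$, and choose a lift as in Lemma~\ref{lem:lift}. Take $X$ generic in $C'_A$, and let $\mathfrak a\subseteq\mathfrak m$ be the nonzero ideal generated by the entries of $\adj\widetilde X$. We claim that $\mathfrak a$ is not principal.

Otherwise the set $\{x\in\cV:X\in\Sigma_x\}$, which is cut out by $\mathfrak a$ near $b$, has a component of codimension one through $b$. Let $x$ be a generic point of that component, and work over a field of definition of $C'$. Both $b$ and $x$ are generic on $\cV$, and $X$ is generic in $\Sigma_b\cap C'$. If $x$ were generic over $b$, then $X\in\Sigma_x$ would impose four further conditions on $X$, whereas $\td(x/b,X)=r-1$ allows only one. Thus $\td(x/b)=r-1$, and $x$ is independent of $X$ over $b$. It follows that $\Sigma_b\cap C'\subseteq\Sigma_x\cap C'$. Both are irreducible of codimension four, so they are equal.

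The locus $\Sigma_x\cap C'$ determines its translation stabilizer $C_x\cap C'$. For $m\ge3$ it also determines $[D_x|_{C'}]$, since its iterated singular loci give the matrices of rank one and their sums give $H_x$. Hence $x\mapsto C_x\cap C'$ has image of dimension at most one, and so does $x\mapsto[D_x|_{C'}]$ if $m\ge3$. Apply Lemma~\ref{lem:kernel} $j$ times to the spaces $C_x^\perp$, which is allowed because $k\ge7m$. We find that the $C_x$ form a family of dimension at most one, so $m\ge3$. The map $x\mapsto[D_x|_{C'}]$ is injective on the general fibers of $x\mapsto C_x$, which have positive dimension. It also determines $C_x\cap C'$, which is constant on those fibers but not on $\cV$. Its image therefore has dimension at least two. This contradiction proves the claim.

Now $d\pi_X(Z)=\tr(\adj(\widetilde X)\widetilde Z)$, so $d\pi_X$ maps $C'$ onto $\mathfrak a/\mathfrak m\mathfrak a$, a space of dimension at least two. The subspace
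\[
 K=\{Z\in C':Z_b\in M_mX_b+X_bM_m\}
\]
has codimension four and contains $C'_A$. Since $\det\widetilde X\in\mathfrak m\mathfrak a$, we have $d\pi_X(K)\subseteq\mathfrak m\mathfrak a$. Thus $d\pi_X$ has rank at least $\tau(C'_A)+2$ on $C'$. If its kernel lies in $K$, the rank is at least $\tau(C'_A)+4$.

Otherwise choose $Z\notin K$ with $d\pi_X(Z)=0$. The quadratic term of $D_b$ at $X$ is a $2\times2$ determinant on $C'/K$, whose polar form is nondegenerate. For suitable $Z_0\in C'$, the limit of $z^{-1}d\pi_{X+zZ_0}(Z)$ at $z=0$ therefore does not vanish at $b$. All of $d\pi_X(C')$ vanishes at $b$, so the rank at $X+zZ_0$ exceeds the rank at $X$. This proves \eqref{eq:gain}.

\textit{Case 2: $m=2$, and the $C_x$ form a family of dimension at most one.}
Shortening by one vector at a block of $\cV$ lowers $\theta$ by at least one, so we may assume $k=2s$ with $s\ge8$. For general blocks $b_1,\ldots,b_s$ we have $C^*=\bigoplus_iU_i$, where $U_i=C_{b_i}^\perp$. Each $b_i$ has a partner $x_i\ne b_i$ in $\cV$ with the same kernel. The differentials of $D_{b_i}$ and $D_{x_i}$ are generically independent unless their polar forms are proportional. In that case the characteristic is two, some combination of the two forms is the square of a nonzero linear form, and we replace $D_{x_i}$ by that linear form. Either way, we obtain two functions of $X_{b_i}$, algebraic over the $D_x$, whose differentials span a plane $P_i\subset U_i$.

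Fix generic values of $X_{b_1}$ and $X_{b_2}$, and consider the four-dimensional quotient $Q=U_1/P_1\oplus U_2/P_2$ of $C^*$. Take five further general blocks. For any two of them, say $b$ and $b'$, the map $C_b^\perp+C_{b'}^\perp\to Q$ is surjective. Choosing one vector at a time, we find four of the five blocks and vectors $v_b\in C_b^\perp$ that form a basis of $Q$. Seven blocks are independent and $X_b\mapsto dD_b$ is bijective onto $C_b^\perp$, so we can arrange $dD_b=v_b$ at these four blocks. Hence $\theta\ge2s+4$.
\end{proof}

\subsection{An Irreducible Variety of Forbidden Codewords}

\begin{proposition}\label{prop:dim}
Every component of $\overline B$ has dimension at most one.
\end{proposition}

\begin{proof}
Let $X$ be generic, and let $x_1,x_2,\ldots$ be independent generic points of $\Gamma_X$ over $X$. Only finitely many sections, up to scalars, have a given zero set. Hence the field of definition of $\Gamma_X$ has transcendence degree $\theta-1\ge k+3$.

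Suppose that $\boldsymbol x=(x_1,\ldots,x_j)$ is generic in $\cV^j$, with $j\le k+2$. Then $\Gamma_X$ is not algebraic over $\boldsymbol x$, since otherwise its transcendence degree would be $jr-j(r-1)=j$. Consequently $x_{j+1}$ is generic over $\boldsymbol x$. By induction, $\boldsymbol x$ is generic in $\cV^j$ for all $j\le k+2$.

Let $X'$ be conjugate to $X$ over $\boldsymbol x$ and independent of it over $\boldsymbol x$. Then $\td(X,X',\boldsymbol x)=2n+j(r-2)$. We have $\Gamma_{X'}\ne\Gamma_X$, as $\Gamma_X$ is not algebraic over $\boldsymbol x$. Both are irreducible, so $\td(\boldsymbol x/X,X')\le j(r-2)$. Hence $X,X'$ are independent generic points of $C$, and the $x_i$ are distinct independent generic points of $\Gamma_{X,X'}$.

If $r=2$, the choice $j=k+2$ shows that $|\Gamma_{X,X'}|\ge k+2$. Its Galois group contains the alternating group and is therefore $k$-transitive. If $r\ge3$, then $\Gamma_{X,X'}$ is irreducible. In both cases, for $j=k$, all choices of $X'$ give conjugate triples $(X,X',\boldsymbol x)$. We could have chosen $X'$ on any geometric component of the locus $Y$ of $X$ over $\boldsymbol x$. Therefore $Y$ is geometrically irreducible.

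Take $\boldsymbol x$ to consist of $k$ general blocks. The description of $(X,\boldsymbol x)$ is invariant under automorphisms over $F_0$, so $Y$ is defined over $F$. It has dimension $n-k>0$ and thus has a nonzero $F$-point. This codeword is singular in $k$ blocks, a contradiction.
\end{proof}

\section{The Degree of the Curve}
\label{sec:degree}

Let $\cV_1,\ldots,\cV_s$ be the curves in $\overline B$, and let $\beta_i$ be the standard part of $|B\cap\cV_i|/q$. Then $\beta_i\le1$ and $\sum_i\beta_i\ge0.49$.

\subsection{Monodromy}

Let $R_i$ be the set of roots of a generic $X$ on $\cV_i$. By Lemma~\ref{lem:curve}, $|R_i|=\deg\cV_i\ge k-1$. Let $G$ be the Galois group of all the roots over $\overline{F_0}(X)$. By Lemma~\ref{lem:trans}, $G$ is $6$-transitive on each $R_i$ and transitive on $R_i\times R_j$ for $i\ne j$. It follows that
\[
 G\supseteq\prod_i\Alt(R_i).
\]
Indeed, the intersection of $G$ with this product surjects onto each simple factor. If it were proper, it would link two factors by an isomorphism, induced by a bijection $R_i\to R_j$. A normal subgroup of $G$ would then have orbits of different sizes on $R_i\times R_j$.

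Call a set $J$ of roots \emph{small} if $|J|\le k-2$ and $J$ omits at least two roots from each $R_i$. Let $G_J$ be its pointwise stabilizer. The Galois group $G_J^\circ$ over $\overline{F_0(J)}(X)$ is a normal subgroup of $G_J$.

\begin{lemma}\label{lem:YJ}
\begin{enumerate}[label=\textup{(\alph*)}]
\item Let $J$ consist of at most $k-1$ general blocks on the curves, and let $u$ consist of a general vector at each. A generic point of $C_u$ is generic in $C$. Its locus $Y_J$ over $F_0(J)$ is geometrically irreducible.
\item For a small set $J$ of roots, $(X,J)$ is conjugate to a pair as in \textup{(a)}.
\item If $J\cup\{x\}$ is small for $x\in R_i\setminus J$, and $|R_i\setminus J|\ge5$, then $G_J^\circ\supseteq\Alt(R_i\setminus J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The spaces $C_u$ form a vector bundle over an open subset of $(\PP^{m-1})^{|J|}$ that contains all $F$-points. Let $Y_J$ be the closure of their union. It is geometrically irreducible of dimension $n-|J|$, and it is the closure of the set of $F$-points singular at $J$. It is thus unchanged when blocks are transposed. By the theorem of Frobenius, it depends only on the points of $J$. A generic $X\in Y_J$ has $\td(X,J)=n$. It has finitely many roots on the curves, as this holds for nonzero $F$-points. Hence $\td(X)=n$.

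(b) This follows from (a) and $G\supseteq\prod_i\Alt(R_i)$.

(c) By (b), the locus of $(X,x)$ over $J$ is geometrically irreducible and is the same for all $x\in R_i\setminus J$. Thus $G_J^\circ$ is transitive on this set. Its commutator with the simple group $\Alt(R_i\setminus J)$ is then that whole group.
\end{proof}

\begin{lemma}\label{lem:transposition}
Suppose there is only one curve, and its degree $\delta$ is at most $k+2$. If $|J|=k-3$, then $G_J^\circ$ contains a transposition.
\end{lemma}

\begin{proof}
Let $A$ be a general plane at a general block $b$. Lemma~\ref{lem:lift} gives $\dd_A\ge2b$. Moreover, $\dd_A$ avoids every point $x$ chosen before $b$. Otherwise $D_x$ would vanish on $\Sigma_b$ for all generic $b$, and each of its monomials would have degree at least $m-1$ in the entries of $X_b$. Three independent blocks would give $m\ge3(m-1)$, which is false. Four successive general choices of $A$ therefore have disjoint base divisors. By Lemma~\ref{lem:curve}, their degrees sum to at most $\delta-(k-9)\le11$. Hence we may assume $\dd_A=2b$.

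Restricting forms to $C_A$ maps the curve onto a curve of degree at least $k-3>\delta/2$, so this map is birational. By Lemma~\ref{lem:curve}, a generic $X\in C_A$ has a double root at $b$ and $\delta-2$ simple roots. Choose $k-3$ further general blocks $J$ with general vectors $u$. The proof of Lemma~\ref{lem:YJ}(a), applied to $C_A$, shows that a generic $X\in C_{A+u}$ has the same property.

Let $\Omega_1$ be an algebraically closed field over which these data are defined. Let $Z$ be generic in $C_u$ over $\Omega_1$, and let $z$ be an indeterminate. Then $X+zZ$ is a generic point of $Y_J$. Over $\Omega_1(Z)((z))$, the simple roots of $X$ lift to rational roots.

For the double root, take a local parameter $\xi$ at $b$ and a lift as in Lemma~\ref{lem:lift}. Passing to a $2\times2$ Schur complement, we see that the terms of lowest order in $\pi(X+zZ)$ are a multiple of $\det(\xi P+zM)$. Here $P$ is invertible because the root is exactly double. The matrix $M$ is generic over $\Omega_1$ because $C_u\to\operatorname{Hom}(A,F^m)$ is surjective. Thus $\det(\eta P+M)$ is a separable irreducible quadratic in $\eta$ over $\Omega_1(Z)$, and the two remaining roots are conjugate.
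\end{proof}

\subsection{Random Roots}

Let $J$ be a small set of general blocks, let $X$ be generic on $Y_J$, and let $I$ be a tuple of further roots. Suppose that $G_J^\circ$ is transitive on all tuples of further roots distributed among the curves in the same way as $I$. The locus $\mathcal Z$ of $(X,I)$ is then geometrically irreducible and defined over $F$. At a uniformly random $F$-point of $\mathcal Z$, almost surely
\begin{equation}\label{eq:atmost}
 \text{at most $k-1-|J|$ coordinates of $I$ belong to $B$.}
\end{equation}

Let $I'\subseteq I$ be such that $J\cup I'$ is small and $G^\circ_{J\cup I'}$ is transitive on the tuples distributed like $I\setminus I'$. By Lemma~\ref{lem:YJ}, projection to the coordinates in $I'$ is dominant with geometrically irreducible generic fiber. The Lang--Weil estimate shows that these coordinates are independent and uniform on their curves, up to an infinitesimal error.

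\begin{proof}[Proof of Proposition~\ref{prop:local}]
Suppose $s\ge2$, with $\beta_1$ the least density. Take $J$ to consist of $k-4$ general blocks of $\cV_1$, and let $I$ contain $k-3$ roots on each other curve. By Lemma~\ref{lem:YJ}(c), each coordinate of $I$ is uniform. The expected number of them in $B$ is
\[
 (k-3)\sum_{i\ge2}\beta_i\ge13\cdot0.245>3,
\]
contrary to \eqref{eq:atmost}. So there is one curve, of density $\beta\ge0.49$ and degree $\delta$.

Suppose $\delta\ge k+1$. Take $|J|=k-8$ and $|I|=9$. If $\delta\ge k+3$, then $G^\circ_{J'}$ contains the alternating group on the remaining roots whenever $|J'|\le k-3$, by Lemma~\ref{lem:YJ}(c). If $\delta\le k+2$, then Lemma~\ref{lem:transposition} shows that $G$ is the symmetric group. The normal subgroup $G^\circ_{J'}$ of $G_{J'}$ contains a transposition, so it is the full symmetric group on the remaining roots. In both cases any five coordinates of $I$ are independent and uniform.

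Let $\nu$ be the number of coordinates of $I$ outside $B$. By \eqref{eq:atmost} we have $\nu\ge2$, so
\[
 f(\nu):=(\nu-2)(\nu-4)(\nu-5)(\nu-7)(\nu-8)\ge0.
\]
As $f$ has degree five, its expectation is the same as for a binomial variable. With $y=(1-\beta)/\beta\in[0,1.05]$, this expectation is
\[
 \beta^9\bigl(-2240-4536y+3360y^3+1344y^6+280y^9\bigr).
\]
The polynomial in parentheses is convex on $[0,1.05]$ and negative at both endpoints. This contradiction gives $\delta\le k$.
\end{proof}

\section{Codes of Arbitrary Dimension and the Upper Bound}
\label{sec:global}

We return to finite fields. Fix an integer $k_*\ge9m$. We will choose $\varepsilon\le0.01$ and an integer $\lambda$ in terms of $m$ and $k_*$, and then take $q$ large.

Call a $j$-system \emph{bounded} if $8m\le j\le k_*+(\lambda+5)m$ and it has at least $0.49q$ blocks. Its curve in Proposition~\ref{prop:local} is unique, since two curves of bounded degree share boundedly many points. We call the system \emph{normal} if this curve has degree $j-1$.

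\subsection{Comparing Shortenings}

\begin{lemma}\label{lem:compare}
Let $C'$ be a bounded $j$-system with $j\ge9m$ and at least $0.49q+2$ blocks.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $|A|\le m$ and $A$ involves at most two blocks, restriction of forms maps the curve of $C'$ birationally onto that of $C'_A$, and lowers its degree by $\deg\dd_A$.
\item A block $b$ on the curve is a smooth point, and the base divisor of $C'_b$ contains $mb$.
\item At most one block is off the curve. If $b$ is such a block, some shortening by one vector at $b$ is not normal.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The image contains nearly all blocks of $C'_A$, so it is the curve of $C'_A$. The map has degree one because $2(j-m-1)>j$.

(b) Let the branches at $b$ have multiplicities $\mu_1,\mu_2,\ldots$. By Lemma~\ref{lem:lift}, the base divisor of $C'_b$ has multiplicity at least $m\mu_i$ at the $i$-th branch. Its degree is at most $m+1$ by Lemma~\ref{lem:curve}, so $\sum_i\mu_i=1$.

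(c) Let $J$ consist of one or two blocks off the curve. The subspace $C'_J$ has at most $j$ base points $x$. By Lemma~\ref{lem:span}, none of the corresponding $H_x$ contains $\bigcap_{b\in J}H_b$. For large $q$, this intersection has a rational point $X$ outside all of them. Choose a nonzero vector $u_b\in\ker X_b$ for each $b\in J$. Then $C'_u$ has no base point, so its curve still has degree at least $j-1$. This is impossible for $|J|=2$, and it means that $C'_u$ is not normal for $|J|=1$.
\end{proof}

Now let $C$ be a $k$-system over $\Fq$ with $t\ge(1-\varepsilon)q$ blocks and $k_*\le k\le N/2$. Put
\[
 s=\lfloor(k-k_*)/m\rfloor\le t/2,\qquad k_1=k-sm.
\]
For $s-\lambda-4\le|S|\le s$, Lemma~\ref{lem:compare} applies to $C_S$. Let $\cX_S$ be the normalization of its curve. For $S'\subseteq S$, restriction identifies $\cX_{S'}$ with $\cX_S$. A block outside $S$ that lies on the curve of $C_{S'}$ also lies on the curve of $C_S$, at the corresponding point.

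For $s-\lambda\le|S|\le s$, let $E(S)$ be the set of blocks $b$ that are off the curve of $C_{S\setminus\{b,b'\}}$ for some $b'$. Then $|E(S)|\le1$, since two members would both be off the curve of a system obtained by removing at most four blocks from $S$.

For $b\notin E(S)$, let $p_S(b)\in\cX_S(\Fq)$ be its position on the curve of $C_{S\setminus\{b\}}$. The map $p_S$ is injective, since any two such blocks are distinct points on the curve of $C_{S\setminus\{b,b'\}}$. If $S'\subseteq S$, then $E(S)\subseteq E(S')$ and $p_S=p_{S'}$ outside $E(S')$.

\subsection{A Random Shortening}

\begin{proposition}\label{prop:random}
For suitable $\varepsilon$ and $\lambda$, and large $q$, there is a set $S$ of $s$ blocks such that $E(S)=\varnothing$ and $C_{S\setminus I}$ is normal whenever $|I|\le2$.
\end{proposition}

\begin{proof}
Fix a set $S_0$ of $s$ blocks, and put $\cX=\cX_{S_0}$ and $p=p_{S_0}$. The genus of $\cX$ is bounded in terms of $m$ and $k_*$. By the Hasse--Weil bound, $t\le2q$ and the image of $p$ misses at most $\varepsilon q+O(\sqrt q)$ rational points.

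Any other set $S$ of size $s$ is reached from $S_0$ in at most $q/\lambda+1$ steps, each exchanging at most $\lambda$ blocks. Each step changes the position of at most one block. We thus obtain an identification $\cX_S=\cX$ under which
\begin{equation}\label{eq:drift}
 p_S=p\quad\text{outside a set of at most $q/\lambda+O(1)$ blocks.}
\end{equation}

Consider pairs $(\cL,\psi)$, where $\cL$ is a line bundle on $\cX$ of degree $j<k_*+3m$, and $\psi:\Fq^{jm}\to H^0(\cX,\cL)$ is a homogeneous polynomial map of degree $m$. There are $q^{O(1)}$ such pairs. An \emph{edge} of a pair is a set of $j$ rational points that is the zero divisor of some $\psi(X)$.

Suppose the pair comes from a bounded $j$-system that is not normal, with $\psi=\pi$. We claim that it has at least $cq$ disjoint edges, where $c>0$ depends only on $m$ and $k_*$. The number of codewords singular at $j-1$ blocks of the curve is at least
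\[
 \binom{\lfloor0.48q\rfloor}{j-1}\Bigl(\frac{q^m-1}{q-1}\Bigr)^{j-1}(q^m-1),
\]
which is a positive proportion of $q^{jm}$. Their last root is rational too. By Lemma~\ref{lem:curve}, all but $O(q^{jm-1})$ of them have distinct roots. Each point is a root of at most $mq^{jm-1}$ codewords. A maximal family of disjoint edges therefore has the claimed size.

Take $\varepsilon\le c/4$. Form $B_0$ by including each block independently with probability $1/3$. If a pair has $cq$ disjoint edges, at least $cq/2$ of them lie in the image of $p$. By Chernoff's inequality, at least $c'q$ of them lie in $p(B_0)$, except with probability exponentially small in $q$. Here $c'>0$ depends only on $m$ and $k_*$. A union bound gives a set $B_0$ that works for all pairs and has $|B_0|\le t/2$. Put $\lambda=\lceil2/c'\rceil$, and choose $S$ disjoint from $B_0$.

Let $C'$ be $C_{S\setminus I}$ with $|I|\le2$, or a shortening of it by one vector. Suppose that this $j$-system is not normal. By \eqref{eq:drift}, all but $c'q/2+O(1)$ members of $B_0$ are blocks of $C'$ at the positions given by $p$. Some edge therefore consists of $j$ blocks of $C'$. This gives a nonzero codeword singular in $j$ blocks, which is impossible. All these systems are thus normal, and Lemma~\ref{lem:compare}(c) gives $E(S)=\varnothing$.
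\end{proof}

\subsection{Counting Matrix Points}

Let $\cL$ be a line bundle of degree $\ell\ge1$ on a smooth projective curve over $\Fq$. Let $\pi:C'\to H^0(\cL)$ be a homogeneous polynomial map of degree $m$ with no nontrivial rational zero, where $\dim C'\ge m(\ell+1)$. Call a rational point $x$, with local parameter $\xi$, a \emph{matrix point} if there is a linear map $\Phi_x:C'\to M_m(\Fq[[\xi]])$ with $\det\Phi_x=\pi$ in a local trivialization of $\cL$.

\begin{lemma}\label{lem:count}
There are at most $q-1$ matrix points. If there are at least two, the curve has genus zero.
\end{lemma}

\begin{proof}
The corank of $\Phi_x(X)$ modulo $\xi$ is at most the order of $\pi(X)$ at $x$. Hence these coranks sum to at most $\ell$ for $X\ne0$.

If $\ell>1$, fix a matrix point $x$ and pass to the subspace on which the first column of $\Phi_x$ vanishes modulo $\xi$. Divide that column by $\xi$ and replace $\cL$ by $\cL(-x)$. The dimension drops by at most $m$, and every matrix point remains one. We may therefore assume $\ell=1$ and $\dim C'=2m$. The matrix points are then the blocks of a $2$-system, which proves the bound. Two of them give independent sections of a line bundle of degree one.
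\end{proof}

Let $S$ be as in Proposition~\ref{prop:random}, and apply these definitions to $C_S$ with $\ell=k_1-1$. \emph{All $t$ points $p_S(b)$ are matrix points.} For $b\notin S$, this is Lemma~\ref{lem:lift}. For $b\in S$, both $C_{S\setminus\{b\}}$ and $C_S$ are normal, so the base divisor of $C_S$ in $C_{S\setminus\{b\}}$ has degree $m$. By Lemma~\ref{lem:compare}(b), it equals $m\,p_S(b)$. The lift of $X_b$ on $C_{S\setminus\{b\}}$ is divisible by $\xi$ on $C_S$, and dividing by $\xi$ gives the required map.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:bound}]
By duality we may assume $k\le N/2$. If $t\ge q$, the construction above with $k_*=9m$ gives at least $q$ matrix points, contrary to Lemma~\ref{lem:count}.
\end{proof}

\section{Division Algebras and the Proof of Uniqueness}
\label{sec:unique}

We use the following facts for a finite or pseudofinite field $F$; see \cite[Ch.~XIII]{Serre}, \cite[Sec.~6.4]{GS}, and \cite{Reiner}. A central simple algebra over $F(y)$ has an invariant in $\mathbb Q/\mathbb Z$ at each place $x$, whose order $e_x$ is the local index. These invariants sum to zero and determine the Brauer class. In degree $m$, a local maximal order has discriminant exponent $m^2(1-1/e_x)$.

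\subsection{Lattices With Integral Norm}

Let $\cO$ be the valuation ring of a completion of a function field in one variable over $F$. Let $\cA$ be a central simple algebra of degree $m$ over that completion, with reduced norm $\Nrd$ and maximal order $\Lambda$.

\begin{lemma}\label{lem:volume}
Let $\cE\subset\cA$ be a lattice on which the polynomial $\Nrd$ has coefficients in $\cO$. Then the volume of $\cE$ is at most that of $\Lambda$. If equality holds and $\cA$ is split or a division algebra, then the left order of $\cE$ is maximal.
\end{lemma}

\begin{proof}
Write $\cA=M_h(\Delta)$ and $\Lambda=M_h(\cO_\Delta)$, where $\Delta$ is a division algebra. Give the entry $(i,j)$ the weight $\alpha_i+\gamma_j$, for integers $\alpha_i,\gamma_j$ that make these weights distinct. Filtering by weight gives a graded lattice $\bigoplus_{i,j}\cE_{ij}$, with $\cE_{ij}\subset\Delta$, of the same volume as $\cE$. Choose an adapted basis $X_l$ of $\cE$, with lowest weights $w_l$, and put
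\[
 X_l(z)=z^{-w_l}\operatorname{diag}(z^{\alpha_i})\,X_l\operatorname{diag}(z^{\gamma_j}).
\]
Then $\Nrd(\sum_ls_lX_l(z))$ is a polynomial in $z$ and the $s_l$. It is obtained from $\Nrd|_\cE$ by rescaling by powers of $z$, so its coefficients lie in $\cO$. Setting $z=0$ shows that $\Nrd$ is integral on the graded lattice.

Let $v_{ij}$ be the least valuation of the reduced norm on $\cE_{ij}$. Then $\sum_iv_{i,\varrho(i)}\ge0$ for each permutation $\varrho$, so $\sum_{i,j}v_{ij}\ge0$. Since $\cE_{ij}\subseteq\varpi^{v_{ij}}\cO_\Delta$ for a uniformizer $\varpi$ of $\Delta$, the inequality follows.

Suppose equality holds. In the division case, $\cE=\Lambda$. In the split case every permutation has sum zero, so the norm on the graded lattice reduces to the generic determinant. The reduction $\overline D$ of $\Nrd|_\cE$ thus degenerates to a point of $\cD$. It also belongs to $\overline\cD$, whose boundary is closed and invariant, so $\overline D\in\cD$. By Lemma~\ref{lem:lift} and the theorem of Frobenius, $\cE$ has the form $a\Lambda a'$ after an unramified extension. Its left order is therefore maximal.
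\end{proof}

\subsection{Extremal Lattices on the Line}

Let $\cR=\mathbb F_{q^m}[T;\sigma]$ be the skew polynomial ring, with center $\Fq[y]$, where $y=T^m$. Let $\cR_j$ be the bundle on $\PP^1$ given by $\cR$ on the affine line and by the condition $\deg_T<j$ at infinity. Then $\chi(\cR_j)=jm$, and $\Nrd$ maps $\cR_j$ to $\cO(j-1)$. We call the pairs $(\cR_j,\Nrd)$ \emph{standard}, up to a change of coordinate and a scalar. Note that $\cR_j(1)\cong\cR_{j+m}$.

\begin{proposition}\label{prop:standard}
There is $h_0=h_0(m)$ such that the following holds for $q,\ell\ge h_0$. Let $\cE$ be a bundle of rank $m^2$ on $\PP^1_{\Fq}$, and let $D:\cE\to\cO(\ell)$ be a form of degree $m$ whose generic fiber lies in $\cD$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\chi(\cE)\ge m(\ell+1)$, and $D$ has no nontrivial zero on $H^0(\cE)$;
\item at $0.6q$ or more rational points, $D$ is the determinant of an isomorphism of the fiber with $M_m(\Fq)$.
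\end{enumerate}
Then $(\cE,D)$ is standard.
\end{proposition}

\begin{proof}
Take counterexamples with $q,\ell\to\infty$, and twist them so that $0\le\ell<m$. The inequality in (a) is preserved and $H^0(\cE(-1))=0$, so the splitting type of $\cE$ is bounded. The ultraproduct is therefore a pair $(\cE,D)$ on $\PP^1_F$, with $F$ pseudofinite. Being standard is a first-order condition on these bounded data, so it suffices to prove it over $F$. By (a), $D$ has no nontrivial zero on any $H^0(\cE(i))$. Thus it has none on the generic fiber $V$.

By Lemma~\ref{lem:lift}, over the separable closure of $F(y)$ we can identify $V$ with $M_m$, so that $D$ is a multiple of $\det$ and a chosen nonzero vector of $V$ is the identity. By the theorem of Frobenius, the Galois group acts through algebra automorphisms and anti-automorphisms. The former define an extension of degree at most two, in which every point in (b) splits. A nontrivial quadratic extension has at most $(1/2+o(1))q$ split rational places, so this extension is trivial. Hence $V$ is a central simple algebra $\cA$, and $D$ is a multiple of $\Nrd$. Since $D$ has no zero, $\cA$ is a division algebra.

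Put $\omega=\sum_x(1-1/e_x)\deg x$. A sheaf $\Lambda$ of maximal orders has degree $-m^2\omega/2$. Apply Lemma~\ref{lem:volume} at each place, after multiplying $\cE$ locally by an element whose norm has the appropriate valuation. We obtain
\begin{equation}\label{eq:degree}
 \chi(\cE)\le m\ell+m^2-m^2\omega/2,
\end{equation}
so $\omega\le2-2/m$ by (a). Conversely, $\Nrd$ is a form on $H^0(\Lambda)$ with values in $F$ and no nontrivial zero. The Chevalley--Warning theorem, which transfers to $F$, gives $\chi(\Lambda)\le m$, that is, $\omega\ge2-2/m$. Equality therefore holds in \eqref{eq:degree}, and in Lemma~\ref{lem:volume} at every place.

There are at least two ramified places, and their degrees sum to at most three. Three rational places would have indices $(2,2,e)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$, and invariants of these orders cannot sum to zero. If the two places had degrees one and two, Lemma~\ref{lem:volume} would show that the other $q$ rational points are as in (b). They would be matrix points, contrary to Lemma~\ref{lem:count}.

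Thus $\cA$ ramifies at two rational places, which we call $0$ and $\infty$. The value of $\omega$ shows that both have index $m$. Consequently $\cA$ is the ring of fractions of the skew polynomial ring $\cR$ over $F$, for a suitable generator $\sigma$.

By Lemma~\ref{lem:volume}, the lattice $M=\cE(\mathbb A^1)$ has a maximal left order $\Lambda'$. The ring $\cR$ is a left and right principal ideal domain. Hence $\Lambda'\cR=a\cR$ for some $a$, so $\Lambda'=a\cR a^{-1}$ and $M=a\cR a'$ for some $a'$. At infinity, $\cE$ is a fractional ideal of the valuation ring of a division algebra, and so is given by a bound on $\deg_T$. Thus $a^{-1}\cE a'^{-1}$ is standard.
\end{proof}

\subsection{Reassembling the Code}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{it:unique}]
The dual of a linearized Reed--Solomon code is again such a code \cite[Theorem~4]{MPK}, so we may assume $k\le N/2$. Use Section~\ref{sec:global} with $k_*=k_0:=h_0+m^3+9m$, and let $S$ be as in Proposition~\ref{prop:random}. By Lemma~\ref{lem:count}, $\cX_S\cong\PP^1$.

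Let $x$ be the generic point of the curve. By Lemma~\ref{lem:lift}, the kernel $(C_S)_x$ is defined over $\Fq(y)$. Let $V$ be the quotient of $C_S\otimes\Fq(y)$ by this kernel, and let $\cE\subset V$ be the bundle generated by $C_S$. It has rank $m^2$, and $\pi$ induces a form $D:\cE\to\cO(k_1-1)$. Since $\cE$ is globally generated, $\chi(\cE)=h^0(\cE)\ge mk_1$.

The maps $\Phi_x$ at the $t$ points $p_S(b)$ reduce to the blocks of a $k_1$-system, so each reduction is surjective. They identify $\cE$ locally with $M_m(\Fq[[\xi]])$, which verifies Proposition~\ref{prop:standard}(b).

On a finite cover where $D$ becomes a determinant, Lemma~\ref{lem:volume} gives $\deg\cE\le m(k_1-1)$. Hence $C_S$ has codimension less than $m^2$ in $H^0(\cE)$. If $Z\in H^0(\cE(-m^2))$ were a nontrivial zero of $D$, then $Z\cdot H^0(\cO(m^2))$ would contain a nonzero element of $C_S$, which is impossible. Proposition~\ref{prop:standard} thus applies to $\cE(-m^2)$. We conclude that $\cE\cong\cR_{k_1}$ and $C_S=H^0(\cE)$. No $p_S(b)$ is $0$ or $\infty$, since $D$ has no nontrivial zero over the completions at those places.

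For $b\in S$, the system $C_{S\setminus\{b\}}$ has the same quotient $V$, and generates a bundle $\cE^+\subset V$. We have $\cE\subseteq\cE^+(-p_S(b))$. By the calculation of the base divisor in Section~\ref{sec:global}, $D$ maps the latter bundle into the same line bundle as $\cE$. By \eqref{eq:degree}, the two bundles are equal. Comparing dimensions gives $C_{S\setminus\{b\}}=H^0(\cE(p_S(b)))$.

The quotient $C/C_S$ is the direct sum of the spaces $C_{S\setminus\{b\}}/C_S$ for $b\in S$. These identifications therefore combine into an isomorphism
\[
 C\cong H^0\Bigl(\cE\Bigl(\sum_{b\in S}p_S(b)\Bigr)\Bigr)\cong H^0(\cR_k)=\{f\in\cR:\deg_Tf<k\}.
\]

Under this isomorphism, $X\mapsto X_b$ is evaluation in the fiber at $p_S(b)$, followed by a linear isomorphism that preserves determinants up to a scalar. For $b\notin S$, this holds on each $C_{S\setminus\{b'\}}$ by Lemma~\ref{lem:lift}, and the linear isomorphism is determined by its values on $C_S$. For $b\in S$, it holds on $C_{S\setminus\{b\}}$, and both maps vanish on the other summands.

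Choose $a_b\in\mathbb F_{q^m}^*$ with norm $y(p_S(b))$. These norms are distinct. The fiber of $\cR_k$ at $p_S(b)$ is $\operatorname{End}_{\Fq}(\mathbb F_{q^m})$ via $T\mapsto a_b\sigma$, and the reduced norm becomes the determinant. By the theorem of Frobenius, $X_b$ equals $P_bf(a_b\sigma)Q_b$ or its transpose, for fixed invertible $P_b,Q_b$. Thus $C$ is equivalent to a linearized Reed--Solomon code.
\end{proof}

\end{document}
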